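\documentclass[aps,twocolumn,pre]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\MT}{\langle\mathcal T\rangle}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}

\begin{document}

\title{Exact time-energy front for resetting searches with an arbitrary controller}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Resetting shortens a diffusive search but consumes free energy.
Known tradeoffs between the two are obtained within a chosen family of protocols.
Here, we find the exact tradeoff when the resetting rule, the forces and the controller that applies them are all optimized, and all dissipation is counted.
For a target at distance $x_0$ on an unknown side, the shortest mean first-passage time at dissipated work $W$ is $(3x_0^2/D)\tanh(\Delta/2)/\Delta$, where $3\Delta\tanh(\Delta/2)=W/k_BT+\ln2$.
A one-bit controller attains this front.
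It is faster than optimal transport resetting at every budget, by a factor that grows without limit.
The proof rests on a sharp inequality between entropy production and the number of times a region is traversed.
A second bound covers controllers whose own dissipation is not charged, and is exact at zero and at large cost.
\end{abstract}

\maketitle

\textit{Introduction} ---
Under stochastic resetting (SR), a diffusing particle is repeatedly sent back to its starting point, which makes its mean first-passage time (MFPT) to a target finite \cite{Evans2011,Evans2020}.
In the laboratory, a trap carries out each return \cite{TalFriedman2020,Besga2020}.
This takes time and produces entropy \cite{Fuchs2016}, so one may ask how fast a search can be for a given energy budget.

The question has been answered for several families of protocols.
Pal \textit{et al.}\ solved it for Poissonian resetting with a linear return potential, and suggested that their curve might be a universal bound \cite{Pal2023}.
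Related costs and tradeoffs are known for stochastic returns \cite{Singh2024}, position-informed and threshold resetting \cite{Smart2024,Biswas2026}, and bounded domains \cite{Chen2026}.
Goerlich, Olsen, L\"owen and Roichman optimized the motion of a harmonic trap during each return \cite{Goerlich2025}.
Their optimal transport (OT) protocol gives
\begin{equation}
\MT=\langle\mathcal T_{\rm inst}\rangle\left(1+\frac{2\alpha k_BT}{W^{\rm rst}}\right),
\label{eq:OT}
\end{equation}
which they put forward as a bound on finite-time implementations of SR.
Here $\langle\mathcal T_{\rm inst}\rangle$ is the MFPT for instantaneous resetting, $W^{\rm rst}$ is the work per return, and $\alpha>0$ is a geometric factor.
Equation~(\ref{eq:OT}) holds the resetting rule fixed, and leaves out the cost of locating the particle and of timing the trap.

A second line of work shapes the force during the search itself.
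Ku\'smierz, Bier and Gudowska-Nowak found the best static potential for a hidden target \cite{Kusmierz2017}.
They remarked that combining a potential with resetting can make the MFPT arbitrarily small, so that energy must set the limit.
Meyer recently optimized pulling toward a known target under a work budget \cite{Meyer2026}.
General thermodynamic bounds compare a driven transition rate with that of a reference dynamics \cite{Kuznets2021,Santolin2026}, but do not identify a best searcher.

Here, we optimize over all of these ingredients together, and obtain a lower bound along with a machine that attains it.\\

\textit{Outline} ---
We first define the admissible machines and their cost.
We then derive an inequality that limits how often any driven system can cross a region.
Applied to the trajectories of a search, it yields the time-energy front, Eq.~(\ref{eq:front}), which is our main result.
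We construct the optimal machine and compare it with Eq.~(\ref{eq:OT}).
Finally, we give bounds for externally operated protocols and for searchers with memory.
All proofs are completed in the appendices.\\

\textit{Resetting machines} ---
A particle with friction $\gamma$ and diffusion coefficient $D=k_BT/\gamma$ obeys
\begin{equation}
\dot x=F(x,y)/\gamma+\sqrt{2D}\,\xi(t).
\label{eq:Langevin}
\end{equation}
The force is set by a controller $y$.
This is a Markov process whose dynamics may depend on $x$ and whose noise is independent of $\xi$.
It may have any finite number of discrete states and of bounded overdamped coordinates, so it can record positions, keep time or move a trap.
We call the pair $(x,y)$ a machine.
It is a \textit{resetting machine} if every arrival at $x=0$ renews the controller, meaning that $y$ is redrawn from a fixed law.

The particle starts at the origin.
The target is at $x_0$ or $-x_0$ with equal probability, and is found on first contact.
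The machine may be designed for the distance $x_0$, just as the optimal resetting rate is, but it does not know the side.
For a mirror-symmetric protocol, such as that of Ref.~\cite{Goerlich2025}, this is the usual problem of one target at $x_0$.

We take the machine to be ergodic, with stationary density $\rho$ and current $\rho\bv$.
Scalar products refer to the metric in which the diffusion matrix is the identity.
Thus $|\nabla x|^2=D$, and $|\bv|^2$ is the local entropy production rate in units of $k_B$.
Jumps of the controller fit into the same notation (Appendix~\ref{App:Jumps}).
We assume smooth coefficients and $\rho>0$ on $0\le x\le x_0$ and on $-x_0\le x\le0$.

The cost is the dissipated work $W=k_BT\,\Sigma$, where $k_B\Sigma$ is the mean total entropy \cite{Seifert2005} produced by particle and controller until the target is found.
It is at most the free energy consumed in a full cycle of search and final return.\\

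\textit{Derivation of the traversal bound} ---
Let $\Omega$ be the set of states with $0<|x|<x_0$.
Its boundaries are $A$, where $x=0$, and $B$, where $|x|=x_0$.
Consider an ensemble with a steady density $n>0$ and a current $n\bu$ that is divergence free in $\Omega$.
The ensemble may be fed and drained at $A$ and $B$.
Its dynamics in $\Omega$ has the generator $\mathcal L=n^{-1}\nabla\cdot n\nabla+\bu\cdot\nabla$.

Let $p$ solve $\mathcal Lp=0$ with $p=-1$ on $A$ and $p=1$ on $B$, and define
\begin{equation}
K=\frac12\!\int_\Omega\! n|\nabla p|^2,\quad
G=\frac{D}{x_0^2}\!\int_\Omega\! n,\quad
S=\!\int_\Omega\! n|\bu|^2 .
\label{eq:KGS}
\end{equation}
Here $K$ counts the traversals between $A$ and $B$ in both directions, $G$ is the occupation of $\Omega$ in diffusive units, and $S$ is the entropy production of the ensemble.
We prove in Appendix~\ref{App:Traversal} that
\begin{equation}
K\le\Phi(G,S)\equiv\sqrt{GS}\,\coth\sqrt{\frac{S}{4G}} .
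\label{eq:traversal}
\end{equation}
The function $\Phi$ increases in both arguments and is homogeneous of degree one.

The proof multiplies the current by a factor $\epsilon$ at fixed density.
The excursions that come back to the boundary they left carry a nonnegative share of $S$.
This fact leads to the Riccati inequality
\begin{equation}
2\epsilon\,\frac{dK}{d\epsilon}\le 2K+\epsilon^2S-\frac{K^2}{G},
\label{eq:Riccati}
\end{equation}
which integrates to Eq.~(\ref{eq:traversal}).

For uniform $n$, the ratio $K/2G$ is the Nusselt number of a steady flow between two walls, and $S/G$ is the squared P\'eclet number.
The closest earlier inequality that we know of, ${\rm Nu}\le1+{\rm Pe}/2$, comes from that setting \cite{Hassanzadeh2014}.
Equation~(\ref{eq:traversal}) is stronger and allows any density.\\

\textit{Thermodynamics of a search} ---
We now take for $n$ the mean time spent in each state during one search, averaged over the two target positions.
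Trajectories enter at $A$ and leave at $B$, so Eq.~(\ref{eq:traversal}) applies.

Let $\nu_\pm$ be the rates at which the freely running machine completes round trips from the origin to $\pm x_0$.
Set $N=2+\nu_+/\nu_-+\nu_-/\nu_+\ge4$.
Appendix~\ref{App:Energetics} shows that
\begin{equation}
K=N-1,\quad G\le\frac{D\MT}{x_0^2},\quad S\le\Sigma+\frac12\ln N .
\label{eq:search}
\end{equation}
For a symmetric machine $K=3$: on average, a search makes one failed round trip and one successful outward trip.

Asymmetry does not help.
With $\lambda=\ln N/\ln4\ge1$ we have $S\le\lambda(\Sigma+\ln2)$, and therefore
\begin{equation*}
N-1\le\lambda\,\Phi\!\left(D\MT/x_0^2,\;\Sigma+\ln2\right).
\end{equation*}
Since $(N-1)/\ln N$ increases with $N$, we have $(N-1)/\lambda\ge3$.
It follows that
\begin{equation}
\Phi\!\left(D\MT/x_0^2,\;\Sigma+\ln2\right)\ge3 .
\label{eq:implicit}
\end{equation}

\textit{Lower bound, optimal machine} ---
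Solving Eq.~(\ref{eq:implicit}) for the time shows that every resetting machine obeys
\begin{equation}
\boxed{
\begin{aligned}
&\MT\ \ge\ \frac{3x_0^2}{D}\,\frac{\tanh(\Delta/2)}{\Delta},\\
&\text{where}\quad 3\Delta\tanh\frac{\Delta}{2}=\frac{W}{k_BT}+\ln2 .
\end{aligned}}
\label{eq:front}
\end{equation}
The parameter $\Delta\ge\ln2$ increases with the budget.

Equality is reached for every $W\ge0$ by the following machine (Appendix~\ref{App:Machine}).
Reflecting walls stand at $\pm x_0$.
The controller is one bit, ``out'' or ``in'', which directs a force of constant magnitude
\begin{equation}
F_0=\Delta\,k_BT/x_0
\end{equation}
away from the origin or toward it.
The bit changes only at the origin and at the walls.
There it equilibrates instantly, taking the value ``out'' with probability
\begin{equation}
\frac{1+\mu}{2},\qquad \mu=\frac13\coth\frac\Delta2 .
\label{eq:mu}
\end{equation}
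The ``in'' state is a return in a linear potential \cite{Gupta2021,Pal2023}, here paired with an outward push of equal strength.

At $W=0$ we have $\Delta=\ln2$ and $\mu=1$.
The machine reduces to the static potential of Ref.~\cite{Kusmierz2017}, with $\MT=x_0^2/(D\ln2)$.
That potential is therefore optimal among all dissipation-free resetting machines.
At large $W$, the front becomes $\MT W\simeq\gamma(3x_0)^2$, the cost of dragging the particle along a path of length $3x_0$.\\

\textit{Application: comparison with optimal transport resetting} ---
Equation~(\ref{eq:OT}) never falls below the best instantaneous result, $\min\langle\mathcal T_{\rm inst}\rangle\simeq1.544\,x_0^2/D$ \cite{Evans2011}.
The same is true of the Poissonian tradeoff of Ref.~\cite{Pal2023}.
The front starts below this value, at $1.443\,x_0^2/D$, and decreases to zero (Table~\ref{tab}).
The one-bit machine is thus faster at every budget, even though it pays for its controller and the OT protocol does not.
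For $W\ge2k_BT$ it also beats instantaneous periodic resetting, whose optimum is about $1.34\,x_0^2/D$ \cite{Kusmierz2017}.
The forces are modest: for $x_0=0.1~\mu$m and $W=10\,k_BT$ at room temperature, $F_0\simeq0.15$~pN.

\begin{table}[t]
\caption{Values of the front, Eq.~(\ref{eq:front}). The speedup is measured against the OT protocol with an unlimited budget.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$W/k_BT$ & 0 & 1 & 10 & 100\\
\hline
$\Delta$ & 0.693 & 1.115 & 3.74 & 33.6\\
$D\MT/x_0^2$ & 1.443 & 1.362 & 0.765 & 0.089\\
speedup & 1.07 & 1.13 & 2.0 & 17
\end{tabular}
\end{ruledtabular}
\end{table}

In an experiment, the controller is often a computer whose own dissipation is of no interest.
Its information must still be charged.
Otherwise, a wall that is repeatedly moved up behind the particle transports it without work \cite{Admon2018}, and there is no tradeoff at all.
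The consistent cost is then the dissipation of the particle alone,
\begin{equation}
W_x=\Big\langle\int_0^{\mathcal T}\!\gamma v_x^2\,dt\Big\rangle,\qquad
v_x=\frac F\gamma-D\,\partial_x\ln\rho .
\end{equation}
The stationary mean of $\gamma v_x^2$ is the heat flow from the particle plus $k_BT$ times an information flow \cite{Horowitz2015}.
For an equilibrated particle carried by a harmonic trap, $\gamma v_x^2$ is the drag power behind Eq.~(\ref{eq:OT}).

Now let the controller be any Markov process, with perfect clocks and one-way transitions allowed.
For every mirror-symmetric resetting protocol, Appendix~\ref{App:Free} gives
\begin{equation}
x_0\le\sqrt{D\MT\ln2}+\frac13\sqrt{W_x\MT/\gamma}\,.
\label{eq:free}
\end{equation}
The one-bit machine has $W_x=W$.
It saturates Eq.~(\ref{eq:free}) at $W_x=0$ and asymptotically as $W_x\to\infty$.
In between, a free controller can shorten the MFPT by at most a factor of four.
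We do not determine the exact front for free controllers in this intermediate range.

The number 3 in Eq.~(\ref{eq:implicit}) reflects the loss of memory at the origin.
A searcher that remembers which side it has tried, or keeps a timer running through the origin, is not a resetting machine in our sense.
Such a searcher still needs two traversals on average (Appendix~\ref{App:Memory}).
Hence, for any initial state of its controller,
\begin{equation}
\Phi\!\left(D\MT/x_0^2,\;S\right)\ge2,
\label{eq:memory}
\end{equation}
with $S$ the entropy production of its search ensemble.
At large cost this gives $\MT\,k_BTS\gtrsim\gamma(2x_0)^2$, the value for a deterministic sweep.
We do not claim that Eq.~(\ref{eq:memory}) is attained at finite cost.\\

\textit{Conclusion.}
We have found the shortest mean time in which a resetting machine can reach a target on an unknown side, as a function of its total dissipation.
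The front runs from the best static potential at zero cost to ballistic motion at large cost.
It lies strictly below the optimal transport tradeoff, and one bit of control is enough to reach it.
The exact front for a target at an unknown distance remains open.

\appendix

\section{Detailed derivation of the traversal bound}
\label{App:Traversal}

We use the committors and reactive currents of transition path theory \cite{E2006}.
Their splitting into symmetric and antisymmetric parts is familiar from Refs.~\cite{Gaudilliere2014,Doering2019}.
Rescaling the current at fixed density is a standard step in proofs of uncertainty relations \cite{Dechant2018}.

Write $\langle\cdot\rangle$ for $\int_\Omega n\,(\cdot)$.
Call a vector field $\bm X$ \textit{conserved} if $\langle\bm X\cdot\nabla\phi\rangle=0$ for every $\phi$ that vanishes on $A\cup B$.
Define its flux as $[\bm X]=\langle\bm X\cdot\nabla|x|\rangle/x_0$.
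If $\phi$ takes constant values $\phi_A$ and $\phi_B$ on the boundaries, subtracting an affine function of $|x|$ gives
\begin{equation}
\langle\bm X\cdot\nabla\phi\rangle=(\phi_B-\phi_A)[\bm X].
\label{eq:test}
\end{equation}
We call this testing $\bm X$ with $\phi$.
By hypothesis, $\bu$ is conserved.

\subsection{Committor identities}

The equation $\mathcal Lp=0$ states that $\nabla p+p\bu$ is conserved.
Testing it with $p$ shows that its flux is $K$, because $p^2=1$ on both boundaries.
Let $m$ have the same boundary values as $p$, with $\nabla m-m\bu$ conserved.
The maximum principle gives $|p|,|m|\le1$.

Test the first field with $m$ and the second with $p$.
The results differ by $\langle\bu\cdot\nabla(pm)\rangle=0$, so the second field also has flux $K$.

Put $f=(p+m)/2$ and $g=(p-m)/2$, so that $g$ vanishes on $A\cup B$.
The fields
\begin{equation}
\bm a=\nabla f+g\bu,\qquad \bm b=\nabla g+f\bu
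\end{equation}
are conserved, and $[\bm a]=K$.
Let $E=\langle|\nabla g|^2\rangle$.
Testing $\bm b$ with $g$, $\bu$ with $fg$, and $\bm a$ with $f$ gives, in turn,
\begin{equation}
\begin{gathered}
\langle f\bu\cdot\nabla g\rangle=-E,\qquad
\langle g\bu\cdot\nabla f\rangle=E,\\
\langle|\nabla f|^2\rangle=2K-E .
\end{gathered}
\label{eq:ids}
\end{equation}
Expanding the squares,
\begin{align}
\langle|\bm a|^2\rangle&=2K+E+\langle g^2|\bu|^2\rangle,\\
\langle|\bm b|^2\rangle&=\langle f^2|\bu|^2\rangle-E .
\label{eq:b2}
\end{align}
Since $G=\langle|\nabla|x||^2\rangle/x_0^2$, the Cauchy-Schwarz inequality applied to $K=[\bm a]$ yields
\begin{equation}
K^2/G\le2K+E+\langle g^2|\bu|^2\rangle .
\label{eq:CS}
\end{equation}

\subsection{Dissipation of returning excursions}

Fix $c>1$ and a sign, and set $P=c\pm p>0$ and $M=c\pm m>0$.
Both $\nabla P+P\bu$ and $\nabla M-M\bu$ are conserved.
Define
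\begin{equation}
\bm X_\pm=PM\,\bu+M\nabla P-P\nabla M .
\end{equation}
As $c\to1$, these are proportional to the currents of the excursions from $B$ to $B$ and from $A$ to $A$.
They are conserved, because the product rule gives
\begin{align}
\bm X_\pm\cdot\nabla\phi={}&(\nabla P+P\bu)\cdot\nabla(M\phi)\nonumber\\
&-(\nabla M-M\bu)\cdot\nabla(P\phi)\nonumber\\
&-\bu\cdot\nabla(PM\phi).
\end{align}
Moreover, $\bm X_\pm/PM=\bu+\nabla\ln(P/M)$, and $\ln(P/M)$ vanishes on $A\cup B$.
Therefore
\begin{equation}
\langle\bm X_\pm\cdot\bu\rangle=\langle|\bm X_\pm|^2/PM\rangle .
\label{eq:pos}
\end{equation}

Multiplying out gives $\bm X_\pm=\bm e\pm2c\,\bm b$, with
\begin{equation}
\bm e=(c^2+f^2-g^2)\bu+2f\nabla g-2g\nabla f .
\end{equation}
The two values of $PM$ add up to $2(c^2+pm)\le2(c^2+1)$.
Add the two equations (\ref{eq:pos}) and use
\begin{equation*}
\frac{|\bm X|^2}{s}+\frac{|\bm Y|^2}{t}\ge\frac{|\bm X-\bm Y|^2}{s+t}\qquad(s,t>0).
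\end{equation*}
This gives $\langle\bm e\cdot\bu\rangle\ge4c^2\langle|\bm b|^2\rangle/(c^2+1)\ge\langle|\bm b|^2\rangle$.
Letting $c\to1$ and inserting Eqs.~(\ref{eq:ids}) and (\ref{eq:b2}), we find
\begin{equation*}
\langle(1+f^2-g^2)|\bu|^2\rangle-4E\ge\langle f^2|\bu|^2\rangle-E,
\end{equation*}
that is, $\langle g^2|\bu|^2\rangle\le S-3E$.
Equation~(\ref{eq:CS}) then becomes
\begin{equation}
2E\le2K+S-K^2/G .
\label{eq:2E}
\end{equation}

\subsection{Integration along the strength of the current}

Replace $\bu$ by $\epsilon\bu$, with $0\le\epsilon\le1$.
This leaves $G$ unchanged and turns $S$ into $\epsilon^2S$.
The functions $p_\epsilon$ and $m_\epsilon$ solve coercive linear problems, since $\langle\phi\,\bu\cdot\nabla\phi\rangle=0$ when $\phi$ vanishes on $A\cup B$.
They are therefore unique and continuous in $\epsilon$.

Test $\nabla p_{\epsilon'}+\epsilon'p_{\epsilon'}\bu$ with $m_\epsilon$, and test $\nabla m_\epsilon-\epsilon m_\epsilon\bu$ with $p_{\epsilon'}$.
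Subtracting, and using $\langle\bu\cdot\nabla(p_{\epsilon'}m_\epsilon)\rangle=0$, gives
\begin{equation}
2[K(\epsilon')-K(\epsilon)]=(\epsilon'-\epsilon)\langle p_{\epsilon'}\bu\cdot\nabla m_\epsilon\rangle .
\end{equation}
Hence $K$ is differentiable.
By Eq.~(\ref{eq:ids}), written for $\epsilon\bu$,
\begin{equation}
2\epsilon K'=\epsilon\langle(f+g)\,\bu\cdot\nabla(f-g)\rangle=2E .
\end{equation}
Together with Eq.~(\ref{eq:2E}), this proves Eq.~(\ref{eq:Riccati}).

The function $K_*(\epsilon)=\Phi(G,\epsilon^2S)$ satisfies Eq.~(\ref{eq:Riccati}) with equality, and $K_*\ge2G$.
The difference $\delta=K-K_*$ thus obeys
\begin{equation}
2\epsilon\delta'\le\delta\,[\,2-(K+K_*)/G\,].
\end{equation}
Wherever $\delta>0$, we have $K+K_*>4G$ and hence $(\epsilon\delta)'\le0$.
Since $\epsilon\delta$ vanishes at $\epsilon=0$, it never becomes positive.
Setting $\epsilon=1$ proves Eq.~(\ref{eq:traversal}).

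\section{Discrete controller states}
\label{App:Jumps}

Consider two states, labeled 0 and 1, that have the same $x$ and exchange the stationary one-way fluxes $k$ (from 0 to 1) and $k'$.
A transition without a reverse makes $W$ infinite, so we assume $k,k'>0$.
We join the two states by an auxiliary segment $0\le s\le1$, as in the Scharfetter-Gummel scheme \cite{SG1969}.
The segment has unit diffusivity, constant velocity $\ell=\ln(k/k')$, and constant weight $C=(k-k')/\ell$, with $C=k$ if $\ell=0$.

It carries the current $C\ell=k-k'$ and produces entropy at the rate $C\ell^2=(k-k')\ln(k/k')$, exactly as the jump does.
Solving the forward and backward committor equations on the segment gives the constant fluxes
\begin{align}
C(\partial_sp+\ell p)&=kp_1-k'p_0,\\
C(\partial_sm-\ell m)&=k'm_1-km_0 .
\end{align}
These are the terms that the jump contributes to the same equations.
The committors of the machine therefore extend continuously to the segments.

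All integrals containing $\bv$, $\bu$ or a gradient are understood to include the segments.
Because $x$ is constant along a segment, segments contribute neither to $G$ nor to the search time.
Appendices~\ref{App:Traversal} and \ref{App:Energetics} rely only on the chain rule, the maximum principle and Eq.~(\ref{eq:test}), so they apply unchanged.

\section{Energetics of a search}
\label{App:Energetics}

Let the machine run indefinitely.
For the target at $\pm x_0$, a search lasts until the target is reached, and the next one begins when the particle is back at the origin.
For a resetting machine, each of these searches has the law of a fresh search.
This is the only place where renewal is used.
With $\MT$ and $W$ defined by this long run, Eqs.~(\ref{eq:front}) and (\ref{eq:free}) do not require it.

Let $q_\pm(x,y)$ be the stationary probability, given the state, that $\pm x_0$ was visited more recently than the origin.
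Then $q_+=0$ for $x\le0$ and $q_+=1$ for $x\ge x_0$, and likewise for $q_-$.
Searches occur at the rate $\nu_\pm$ and occupy the density $\rho(1-q_\pm)$.
Averaging over the target gives $n=\rho w$, with
\begin{equation}
w=\frac{1-q_+}{2\nu_+}+\frac{1-q_-}{2\nu_-},\qquad \bu=\bv-\nabla\ln w .
\end{equation}
Since $\MT=\int n$, the bound on $G$ in Eq.~(\ref{eq:search}) follows.

Consider the half $0<x<x_0$ and write $q=q_+$.
There,
\begin{equation}
w=\frac{N_+-q}{2\nu_+},\qquad N_\pm=1+\frac{\nu_\pm}{\nu_\mp}.
\end{equation}
Note that $N_++N_-=N_+N_-=N$ and $(N_+-1)(N_--1)=1$.
Two currents are divergence free in this half:
\begin{itemize}
\item $\rho\bv$ has zero flux, because the machine is stationary on a line.
\item $\rho(\nabla q-q\bv)$ is minus the current of the returning trajectories, and has flux $\nu_+$.
\end{itemize}
It follows that $n\bu=\rho(w\bv-\nabla w)$ is divergence free, with flux $1/2$.

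To find $K$, set $\tilde q=(N_+-1)q/(N_+-q)$, which equals 0 on $A$ and 1 on $B$.
Direct differentiation gives
\begin{equation}
n(\nabla\tilde q-\tilde q\bu)=\frac{N_+-1}{2\nu_+}\,\rho(\nabla q-q\bv).
\end{equation}
Thus $m=2\tilde q-1$ is the backward committor of Appendix~\ref{App:Traversal}.
The current $n(\nabla m-m\bu)$ has flux $(N_+-1)+1/2$ in this half.
Adding the other half gives $K=N-1$.

The entropy produced along a trajectory is the Stratonovich integral of $\bv$ \cite{Seifert2005}.
Its mean over a search is $\Sigma=\int n\bu\cdot\bv$.
Now $\int\rho\bv\cdot\nabla w=0$ by Eq.~(\ref{eq:test}) in each half, and $w$ is constant in each region outside $\Omega$.
Hence
\begin{equation}
\Sigma=\int\rho w|\bv|^2\ \ge\ \int_\Omega\rho w|\bv|^2 .
\end{equation}
Expanding $|\bu|^2$, and dropping the same cross term, gives
\begin{equation}
S=\int_\Omega\rho w|\bv|^2+\int_\Omega\rho\,\frac{|\nabla w|^2}{w}.
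\label{eq:Ssplit}
\end{equation}
Test $\rho(\nabla q-q\bv)$ with $-\ln(N_+-q)$.
The term containing $\bv$ vanishes, since it is $\rho\bv$ tested with a function of $q$.
We obtain
\begin{equation}
\int_{0<x<x_0}\rho\,\frac{|\nabla q|^2}{N_+-q}=\nu_+\ln\frac{N_+}{N_+-1}.
\end{equation}
The last integral in Eq.~(\ref{eq:Ssplit}) is therefore
$\frac12\sum_\pm\ln[N_\pm/(N_\pm-1)]=\frac12\ln N$.
This completes Eq.~(\ref{eq:search}).

\section{The optimal machine}
\label{App:Machine}

Each side of the origin has an ``out'' and an ``in'' branch, with weights $\pi_\pm=(1\pm\mu)/2$ and outward drifts $\pm D\Delta/x_0$.
The condition $\mu\le1$ is the same as $\Delta\ge\ln2$.
Write a steady density on a branch as $\pi_\pm\phi_\pm$.
Since the bit equilibrates at the ends, both branches share the value $\phi_0$ at the origin and the value $\phi_1$ at the wall.

On each branch, $\phi_\pm$ is a combination of $1$ and $e^{\pm\Delta|x|/x_0}$.
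The total outward flux on one side is then $h_+\phi_0-h_-\phi_1$, where
\begin{equation}
h_\pm=\frac{D\Delta}{2x_0}\left(\coth\frac\Delta2\pm\mu\right).
\end{equation}
The choice (\ref{eq:mu}) gives $h_+=2h_-$ and $h_-=(D\Delta/3x_0)\coth(\Delta/2)$.

Consider the occupation density of one search.
On the target side, $\phi_1=0$ and the flux is 1, so $\phi_0=1/h_+$.
On the empty side the flux vanishes, so $\phi_1=2\phi_0$.
Adding the two sides at equal $|x|$ gives a solution that equals $2\phi_0=1/h_-$ at both ends of each branch.
It is therefore constant, and
\begin{equation}
\MT=\frac{x_0}{h_-}=\frac{3x_0^2}{D}\,\frac{\tanh(\Delta/2)}{\Delta}.
\end{equation}

Because this density is constant, its current is pure drift.
The force thus dissipates the heat
\begin{equation}
F_0^2\MT/\gamma=3\Delta\tanh(\Delta/2)\,k_BT .
\end{equation}
The stationary density of the freely running machine has zero flux, so its value of $\phi$ at the walls is twice that at the origin.
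This adds a system entropy $-k_B\ln2$ per search.
The flips take place at equilibrium and produce no entropy.
Hence $\Sigma=3\Delta\tanh(\Delta/2)-\ln2$, and Eq.~(\ref{eq:front}) holds with equality.

Instant flips can be approached with a finite flipping rate.
The densities then solve a finite linear system that is continuous in the inverse rate.
The entropy produced by the flips vanishes in the limit.

\section{Controllers that are not charged}
\label{App:Free}

We keep the long run of Appendix~\ref{App:Energetics}, with $\nu=\nu_\pm$ and $q=q_+$, and assume that $\rho$ and $q$ are smooth in $x$.
Write $\int_+$ for the integral over $0<x<x_0$ and over $y$.
By mirror symmetry,
\begin{equation}
\nu\MT\ge\!\int_+\!\rho(2-q),\quad
\frac{\nu W_x}{\gamma}\ge\!\int_+\!\rho(2-q)v_x^2 .
\label{eq:freeTW}
\end{equation}
At each $x$, the two flux conditions read $\int\!dy\,\rho v_x=0$ and $\int\!dy\,\rho(D\partial_xq-qv_x)=\nu$.
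Consequently,
\begin{equation}
\nu x_0=\int_+\rho\left[D\,\partial_xq-\left(q-\tfrac23\right)v_x\right].
\label{eq:freeflux}
\end{equation}

Let $\mathcal L^*$ be the time-reversed generator, so that $\mathcal L^*q=0$.
Choose $\Psi$ with $\Psi''(q)=1/(2-q)$.
The controller's part of $\mathcal L^*$ is a Markov generator and $\Psi$ is convex, so
\begin{equation}
\mathcal L^*\Psi(q)\ge D\,\Psi''(q)\,(\partial_xq)^2 .
\end{equation}
The controller does not change $x$.
The integral $\int_+\rho\,\mathcal L^*\Psi$ thus reduces to the boundary values of $\int\!dy\,\rho(D\partial_x\Psi-v_x\Psi)$.
By the flux conditions, it equals $\nu[\Psi'(1)-\Psi'(0)]$, and therefore
\begin{equation}
\int_+\rho\,\frac{D(\partial_xq)^2}{2-q}\le\nu\ln2 .
\label{eq:freelog}
\end{equation}
For $0\le q\le1$ we also have $|q-\frac23|\le(2-q)/3$.
Apply the Cauchy-Schwarz inequality, with weight $2-q$, to each term of Eq.~(\ref{eq:freeflux}).
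Equations~(\ref{eq:freeTW}) and (\ref{eq:freelog}) then give Eq.~(\ref{eq:free}).

Finally, let $L=\max(\ln2,\,W_x/9k_BT)$.
Equation~(\ref{eq:free}) implies $x_0^2/D\MT\le4L$.
At the same cost, the one-bit machine has $x_0^2/D\MT=(\Delta/3)\coth(\Delta/2)\ge L$.
This is the factor of four quoted in the main text.

\section{Searchers with memory}
\label{App:Memory}

Take any machine, started at the origin in a state that is independent of the target.
Let $n$ be its occupation density averaged over the target, assumed smooth and positive.
Extend $p$ by the value 1 beyond $B$, and cut each search into alternating outward and inward traversals.

During an outward traversal, $(1+p)^2$ goes from 0 to 4, and its gradient vanishes on $A$.
By It\^o's formula, the mean of $\int2|\nabla p|^2dt$ over that traversal is 4.
The same holds for an inward traversal, using $(1-p)^2$.
Summing over a search shows that $K$ is the mean number of traversals.

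The first end that the particle visits is empty with probability $1/2$.
In that case at least three traversals are needed.
Hence $K\ge\frac12\cdot1+\frac12\cdot3=2$, and Eq.~(\ref{eq:traversal}) gives Eq.~(\ref{eq:memory}).

\end{document}
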